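\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\vphi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Kto}{\stackrel{\mathscr K}{\longrightarrow}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Well-posedness of nonlocal curvature flows]
{A short proof of well-posedness for distributional nonlocal curvature flows}
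\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cagnetti, Morini and Reggiani showed that the distributional level set
formulations of the Minkowski flow and of the fractional mean curvature flow
are well posed, and that their solutions are limits of minimizing movements.
We give a short self-contained proof, common to both flows. It needs no
minimum problem, no calibration inside balls, and no chain rule for $BV$
functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonlocal perimeter measures a set through the interaction of points at
positive distance from each other. Such energies are used in image processing
\cite{BKLMP}, in adversarial learning \cite{BLS} and in the theory of nonlocal
minimal surfaces \cite{CRS}. This paper concerns the curvature flows generated
by two of them.

\subsection{The Minkowski and the fractional perimeter}
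For fixed $r>0$ and $s\in(0,1)$, and a normalising constant $c_s>0$, let
\[
\mathrm{Per}_r(E):=\frac1{2r}\int_{\R^N}\osc_{B_r(w)}\chi_E\,dw,
\qquad
\mathcal P_s(E):=c_s\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}}.
\]
In the \emph{Minkowski flow} and in the \emph{fractional mean curvature flow},
the inward normal velocity is the first variation of $\mathrm{Per}_r$ and of
$\mathcal P_s$, respectively. The second flow can be treated by viscosity
methods \cite{Imbert,CMP15}. These do not apply directly to the first, because
$\mathrm{Per}_r$ may have no first variation even at a smooth set \cite{CMP12}.

\subsection{The distance function approach}
A curvature flow can be described by a differential inequality for the distance
$d$ from the evolving set \cite{Soner}. For crystalline flows, the papers
\cite{CMP17,CMNP19} impose it in the sense of distributions, in the form
$\partial_td\ge\Div z$ in $\{d>0\}$, where $z$ is a Cahn--Hoffman field for $d$.
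Cagnetti, Morini and Reggiani \cite{CMR} carried this formulation over to the
two flows above. Their main theorem \cite[Theorem~3.23 and Section~4]{CMR} says
that the level set flow exists, is unique and is the limit of minimizing
movements, and that weak flows exist and are unique up to fattening.

The longest part of their proof concerns a single time step, that is, the
equation $u-h\Div z=g$. They minimise a Rudin--Osher--Fatemi (ROF) functional
in $L^2$ and obtain $z$ from the Hahn--Banach theorem. They reach unbounded data
through a family of minimum problems for sets and the coarea formula. They then
bound the speed of balls by a calibration, built differently in two ranges of
$r$, while the fractional bound is taken from \cite{CMP15}. Their comparison
principle uses the decomposition of $\partial_td$ into jump and diffuse parts
and the $BV$ chain rule. For compactness and for the level set argument they
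refer to \cite{CMP17,CMNP19}. The recent anisotropic extension \cite{ACM} uses
another approximation of unbounded data, but also starts from the minimum
problem in $L^2$.

\subsection{The new proof}
Three observations remove most of this work.

\begin{enumerate}
\item \emph{The time step is a fixed point problem.} If the maximum and the
minimum in the oscillation are replaced by exponentially weighted averages, the
contraction principle solves the equation directly among $1$-Lipschitz
functions, bounded or not. No minimum problem for functions or sets is needed.

\item \emph{A Lipschitz function of the form $h\Div z$ is uniformly small.}
One sees this by testing with a mollifier. Hence $u$ is uniformly close to $g$,
which lets us remove the smoothing and localise the comparison of solutions.
As a result, the speed of balls can be read off the obvious Cahn--Hoffman field
of $|x|$. Its singularity at the origin is never met, so there is nothing to
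calibrate.

\item \emph{Two flows can be compared at a single time.} We freeze the test
function at a time where an energy, minus a small multiple of $t$, is maximal,
and we average the fields over the preceding instants. The $BV$ chain rule is
then replaced by the inequality $(p-p')\wedge(q-q')\le p\vee q-p'\vee q'$
between real numbers.
\end{enumerate}

The only computations that depend on the choice of the perimeter are those of
Lemma~\ref{lm:fields}. Section~\ref{sec:mink} proves the main result,
Theorem~\ref{th:main}, for the Minkowski flow. Section~\ref{sec:frac} checks
that one lemma for the fractional flow. Only textbook facts are used without
proof.

\subsection{Final remarks}
The definitions and the results are those of \cite{CMR}. The plan of combining
a time discretisation with a comparison principle comes from
\cite{CMP17,CMNP19}. So do the use of cones as barriers, the passage from the
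discrete equation to the distributional inequality, and the energy with a moving
truncation in Theorem~\ref{th:comparison}. A bound on $u-g$ is used on lattices,
where $\Div z$ is itself bounded, in \cite[Section~3]{CDGM}. The exponential
smoothing of a maximum \cite{Nesterov}, the link between order preservation and
nonexpansiveness \cite{CT}, and half-relaxed limits \cite{BS} are classical.

Two clauses of \cite[Theorem~3.23]{CMR}, read literally, can fail at countably
many exceptional levels. We state them with the missing conditions and give a
counterexample to the literal reading in Remark~\ref{rm:levels}.

\section{Preliminaries}\label{sec:prelim}

We write $Q:=\R^N\times[0,\infty)$. Interiors, closures and complements of
subsets $E\subset Q$ are relative to $Q$, and $E(t):=\{x:(x,t)\in E\}$. For
$A\subset\R^N$ we put $d_A:=\dist(\cdot,A)-\dist(\cdot,A^c)$ and
$(A)_\delta:=A+B_\delta$. Distances from the empty set are $+\infty$. We say
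that $A$ has \emph{compact boundary} if $A$ or $A^c$ is bounded. For $N\ge2$
this is the usual meaning. For $N=1$ it excludes sets such as half-lines, as is
tacitly done in \cite{CMR}.

Let $\Lip_1$ be the set of $1$-Lipschitz functions on $\R^N$, let $\Lip_c$ be
the set of compactly supported Lipschitz functions, and let
\[
\mathscr L:=\{g\in\Lip_1:\ |g(x)|\to\infty\text{ as }|x|\to\infty\}.
\]
If $A\ne\emptyset,\R^N$ has compact boundary, then $d_A\in\mathscr L$. We fix
smooth mollifiers $\theta_\rho\ge0$ supported in $B_\rho$.

Sets $D_n$ converge to a closed set $D$ in the sense of Kuratowski, written
$D_n\Kto D$, if $\dist(\cdot,D_n)\to\dist(\cdot,D)$. Equivalently, each point
of $D$ is a limit of points of $D_n$, and $D$ contains all such limits along
subsequences. Taking the closures of the $D_n$ changes nothing. By the
Arzel\`a--Ascoli theorem, every sequence of sets has a convergent subsequence.

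Both energies are integrals of oscillations over compact sets $K_w$, indexed by
a measure space $(\Omega,\mu)$. We recall the corresponding fields from
\cite{CMR}.

\begin{itemize}
\item[(M)] \emph{Minkowski case.} Here $\Omega=\R^N$, $d\mu=dw/(2r)$ and
$K_w=\overline B_r(w)$. A \emph{field} is a weakly-$*$ measurable family
$(z_w)_{w\in\Omega}$ of positive measures of mass at most $1$ on
$C_r:=\overline B_r\times\overline B_r$. It acts on continuous functions by
\[
z_w[\vphi]:=\int_{C_r}\big(\vphi(w+x)-\vphi(w+y)\big)\,dz_w(x,y).
\]
\item[(F)] \emph{Fractional case.} Here
$\Omega=\{w=(x,y)\in\R^N\times\R^N:x\ne y\}$,
$d\mu=\frac{c_s}2|x-y|^{-N-s}dx\,dy$ and $K_w=\{x,y\}$. A \emph{field} is a
measurable function $z:\Omega\to[-1,1]$, and
$z_w[\vphi]:=z(x,y)(\vphi(x)-\vphi(y))$.
\end{itemize}

In both cases $z_w[\vphi]$ is linear in $\vphi$, and
\[
|z_w[\vphi]|\le\osc_w\vphi:=\max_{K_w}\vphi-\min_{K_w}\vphi .
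\]
Each field $z$ has an opposite field $\check z$, with
$\check z_w[\vphi]=-z_w[\vphi]$. In case (M) it is obtained by exchanging $x$
and $y$. We call $z$ a \emph{Cahn--Hoffman field} for a continuous function $u$
if $z_w[u]=\osc_wu$ for a.e.\ $w$. For $\vphi\in\Lip_c$ we set
\[
J(\vphi):=\int_\Omega\osc_w\vphi\,d\mu<\infty,
\qquad
\langle\Div z,\vphi\rangle:=-\int_\Omega z_w[\vphi]\,d\mu ,
\]
so that $|\langle\Div z,\vphi\rangle|\le J(\vphi)$. All these notions are
invariant under translations. By dominated convergence,
$J(\vphi*\theta_\rho-\vphi)\to0$ as $\rho\to0$. Therefore a distributional
inequality between divergences and continuous functions in an open set can be
tested with any nonnegative $\vphi\in\Lip_c$ supported in that set.
Time-dependent fields and their spatial divergence are defined in the same way,
with $(w,t)\in\Omega\times(0,T)$ in place of $w$ and $d\mu\,dt$ in place of
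$d\mu$.

The fields form a bounded, convex, weakly-$*$ closed subset of the dual of the
separable space $L^1(\Omega,\mu;X)$, where $X=C^0(C_r)$ in case (M) and $X=\R$
in case (F). (This dual is the space of essentially bounded, weakly-$*$
measurable maps into $X'$; see \cite[Theorem~2.112]{FL}.) Thus each sequence of
fields has a subsequence $z^n$ converging weakly-$*$ to a field $z$, and then
$\langle\Div z^n,\vphi\rangle\to\langle\Div z,\vphi\rangle$ for all
$\vphi\in\Lip_c$. The same is true of time-dependent fields.

\begin{lemma}\label{lm:basic}
Let $u$, $v$ and $u_n$ be continuous functions on $\R^N$.
\begin{itemize}
\item[(i)] A Cahn--Hoffman field $z$ for $u$ is also one for $u+a$, $u\vee a$
and $u\wedge a$, for all $a\in\R$. Moreover, $\check z$ is one for $-u$.
\item[(ii)] If $z$ and $\zeta$ are Cahn--Hoffman fields for $u$ and $v$, and
$\vphi:=(u-v)^+\in\Lip_c$, then $\langle\Div z-\Div\zeta,\vphi\rangle\le0$.
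\item[(iii)] Suppose that $z^n\to z$ weakly-$*$, $u_n\to u$ locally uniformly,
and $\osc_wu_n-z^n_w[u_n]\to0$ a.e. Then $z$ is a Cahn--Hoffman field for $u$.
This also holds in the time-dependent case, if $u$ is Borel and locally bounded
and $u_n(\cdot,t)\to u(\cdot,t)$ locally uniformly for a.e.\ $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $u+a=u\vee a+u\wedge a$ and
$\osc_wu=\osc_w(u\vee a)+\osc_w(u\wedge a)$. So the inequalities
$z_w[u\vee a]\le\osc_w(u\vee a)$ and $z_w[u\wedge a]\le\osc_w(u\wedge a)$ add up
to an equality, and both are equalities. The other claims are obvious.

(ii) On $K_w$ we have $\max(u\vee v)+\max(u\wedge v)\le\max u+\max v$, and the
reverse inequality for minima. Since $\vphi=u-u\wedge v=u\vee v-v$, for a.e.\ $w$
\[
z_w[\vphi]\ge\osc_wu-\osc_w(u\wedge v)\ge\osc_w(u\vee v)-\osc_wv\ge\zeta_w[\vphi].
\]
It remains to integrate in $w$.

(iii) Since $\osc_w(u-u_n)\to0$, we have $z^n_w[u]\to\osc_wu$ a.e. By weak-$*$
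and dominated convergence, $z_w[u]$ and $\osc_wu$ have the same integral over
each compact subset of $\Omega$, or of $\Omega\times(0,T)$. Hence they agree
a.e.
\end{proof}

\section{The Minkowski flow}\label{sec:mink}

In this section we are in case (M). After the proof of Lemma~\ref{lm:fields},
we use only the statement of that lemma and Section~\ref{sec:prelim}.

\subsection{The ROF equation}
For $h>0$ and $g\in\mathscr L$ we look for a Lipschitz function $u$ such that
\begin{equation}\label{eq:rof}
u-h\Div z=g\quad\text{in }\R^N,\qquad
\text{for some Cahn--Hoffman field $z$ for $u$.}
\end{equation}
We need two kinds of explicit fields.

\begin{lemma}\label{lm:fields}
\textup{(A)} The function $|x|$ has a Cahn--Hoffman field $\zeta$ such that, for
each $\eta>0$, we have $\Div\zeta\le\kappa_\eta$ in $\{|x|>\eta/2\}$ for some
constant $\kappa_\eta>0$.

\textup{(B)} There are fields $Z^n(u)$, for $n\in\N$ and $u\in\Lip_1$, with the
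following properties.
\begin{itemize}
\item[(B1)] For each $w$, $\osc_wu-Z^n(u)_w[u]\to0$ as $n\to\infty$, uniformly
in $u\in\Lip_1$.
\item[(B2)] $\Div Z^n(u)$ is the function
$x\mapsto H_n\big(u(x+\cdot)-u(x)\big)$, where $H_n$ is a bounded real function
on $\{\xi\in\Lip_1:\xi(0)=0\}$ such that, for some $L_n>0$,
\[
H_n(\xi)-H_n(\xi')\le L_n\sup(\xi-\xi').
\]
\end{itemize}
\end{lemma}

\begin{proof}
(A) Let $\hat w:=w/|w|$ and
$\zeta_w:=\delta_{r\hat w}\times\delta_{-(r\wedge|w|)\hat w}$. This field selects
the maximum and minimum points of $|x|$ in $K_w$. If $\vphi\ge0$ is supported
away from the origin, polar coordinates give
\[
\langle\Div\zeta,\vphi\rangle
\le\frac1{2r}\int_{\{|w|>r\}}\vphi(w-r\hat w)\,dw
=\frac1{2r}\int_{\R^N}\Big(1+\frac r{|x|}\Big)^{N-1}\vphi(x)\,dx .
\]

(B) Let $Z^n(u)_w$ be the probability measure on $C_r$ with density proportional
to $e^{n(u(w+x)-u(w+y))}$. Then
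\begin{equation}\label{eq:gibbs}
Z^n(u)_w[\vphi]=\frac{\int_{K_w}\vphi\,e^{nu}}{\int_{K_w}e^{nu}}
-\frac{\int_{K_w}\vphi\,e^{-nu}}{\int_{K_w}e^{-nu}} .
\end{equation}
Let $M:=\max_{K_w}u$ and $0<\e<r$. We have $u\ge M-2\e$ on some ball of radius
$\e$ in $K_w$. So the first average in \eqref{eq:gibbs} gives weight at most
$(r/\e)^Ne^{-n\e}$ to the set $\{u\le M-3\e\}$. The same argument applies to
$-u$, and (B1) follows from
\[
0\le\osc_wu-Z^n(u)_w[u]\le6\e+4r(r/\e)^Ne^{-n\e}.
\]
By \eqref{eq:gibbs} and Fubini's theorem, the divergence has the form stated in
(B2), with
\[
H_n(\xi):=\frac1{2r}\int_{B_r}\bigg[\Big(\int_{K_w}e^{-n\xi}\Big)^{-1}
-\Big(\int_{K_w}e^{n\xi}\Big)^{-1}\bigg]\,dw .
\]
This expression is nondecreasing in $\xi$. It involves only the values of $\xi$
in $B_{2r}$, where $|\xi|\le2r$, so it is bounded and has a Lipschitz constant
$L_n$ for the supremum norm. Hence
$H_n(\xi)-H_n(\xi')\le H_n(\xi\vee\xi')-H_n(\xi')\le L_n\sup(\xi-\xi')$.
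\end{proof}

Set $\omega(h):=\inf_{\rho>0}\big(2\rho+hJ(\theta_\rho)\big)$, and note that
$\omega(h)\to0$ as $h\to0$.

\begin{theorem}\label{th:rof}
For every $g\in\mathscr L$, equation \eqref{eq:rof} has exactly one Lipschitz
solution $u=:R_hg$. It belongs to $\Lip_1$ and satisfies
\begin{equation}\label{eq:close}
|R_hg-g|\le\omega(h).
\end{equation}
The map $R_h$ preserves order, and commutes with translations, with the addition
of constants and with the change of sign. Finally,
\begin{equation}\label{eq:cone}
R_h(|\cdot|)\le(|\cdot|+\kappa_\eta h)\vee\eta
\qquad\text{whenever }\eta>2\omega(h).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1} (Uniform bound). Let $z$ be any field such that $f:=h\Div z$ is
an $\ell$-Lipschitz function. Then, for all $\rho>0$,
\[
|f|\le\ell\rho+|f*\theta_\rho|\le\ell\rho+hJ(\theta_\rho).
\]
So $u-g$ is bounded whenever $u$ is Lipschitz and $u-h\Div z=g$. If
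$u\in\Lip_1$, the bound is $\omega(h)$.

\smallskip\noindent
\textbf{Step 2} (Existence). Fix $n$ and set $\Phi u:=u+L_n^{-1}\Div Z^n(u)$ for
$u\in\Lip_1$. If $u,v\in\Lip_1$ and $u\le v+c$ for a constant $c$, then (B2)
gives
\[
\Div Z^n(u)-\Div Z^n(v)\le L_n(c-u+v),\qquad\text{that is,}\qquad
\Phi u\le\Phi v+c .
\]
Thus $\Phi$ does not increase uniform distances. The choice $v=u(\cdot+y)$,
$c=|y|$ shows that $\Phi u\in\Lip_1$. As $\Phi u-u$ is bounded, the map
\[
u\longmapsto\frac{g+hL_n\Phi u}{1+hL_n}
\]
is a contraction of the complete metric space
$\{u\in\Lip_1:\sup|u-g|<\infty\}$ into itself. Its fixed point $u_n$ satisfies
$u_n-h\Div Z^n(u_n)=g$, so $|u_n-g|\le\omega(h)$ by Step~1. Along a subsequence,
$u_n\to u\in\Lip_1$ locally uniformly and $Z^n(u_n)\to z$ weakly-$*$. By (B1)
and Lemma~\ref{lm:basic}(iii), $u$ solves \eqref{eq:rof}.

\smallskip\noindent
\textbf{Step 3} (Comparison). Let $u,v$ be Lipschitz functions with
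Cahn--Hoffman fields $z,\zeta$, and let $a<b$. Assume that
$W:=\{u>a\}\cap\{v<b\}$ is bounded, and that $u-h\Div z\le v-h\Div\zeta$ in a
neighbourhood of $\overline W$. We claim that
\begin{equation}\label{eq:local}
(u\vee a)\wedge b\le(v\vee a)\wedge b\quad\text{in }\R^N .
\end{equation}
Indeed, $\vphi:=\big((u\vee a)\wedge b-(v\vee a)\wedge b\big)^+$ is Lipschitz
and vanishes outside $W$. By Lemma~\ref{lm:basic}(i) and (ii),
\[
\int_{\R^N}(u-v)\vphi\,dx\le h\langle\Div z-\Div\zeta,\vphi\rangle\le0 .
\]
Since $u>v$ wherever $\vphi>0$, this forces $\vphi=0$.

Now let $u,v$ be Lipschitz solutions of \eqref{eq:rof} with data $g_1\le g_2$ in
$\mathscr L$. By Step~1, $g_1$ is bounded on $W$, so $W$ is bounded. Hence
\eqref{eq:local} holds for all $a<b$, and $u\le v$. This proves uniqueness and
order preservation. The commutation properties follow from uniqueness.

\smallskip\noindent
\textbf{Step 4} (The cone). Take $u:=R_h(|\cdot|)$, $v:=|\cdot|+\kappa_\eta h$,
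$a:=\eta$, and $\zeta$ from Lemma~\ref{lm:fields}(A). Then $W$ is bounded, and
$\overline W\subset\{|x|>\eta/2\}$ by \eqref{eq:close}. In the latter set
$v-h\Div\zeta\ge|x|$. So \eqref{eq:local} applies, and $b\to\infty$ gives
\eqref{eq:cone}.
\end{proof}

\subsection{Weak formulation}
We recall the notions of solution of \cite[Section~3.2]{CMR}. For a closed set
$E\subset Q$, let $d(x,t):=\dist(x,E(t))$ and
$T^{\rm ext}:=\inf\{t>0:E(\tau)=\emptyset\text{ for all }\tau\ge t\}$. Since $E$
is closed, $d$ is lower semicontinuous.

\begin{definition}\label{def:flow}
A closed set $E\subset Q$ is a \emph{weak superflow} if:
\begin{itemize}
\item[(a)] all the sets $E(t)$ are bounded, or all their complements are;
\item[(b)] given $t\ge0$ and $\delta>0$, we have $E(\tau)\subset(E(t))_\delta$
for all $\tau>t$ close enough to $t$;
\item[(c)] $E(\tau)\Kto E(t)$ as $\tau\nearrow t$, for each $t>0$;
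\item[(d)] there is a time-dependent field $z$ on
$\Omega\times(0,T^{\rm ext})$ such that, for times in $(0,T^{\rm ext})$,
\begin{itemize}
\item[(d1)] $\partial_td\ge\Div z$ in $\{d>0\}$;
\item[(d2)] $z$ is a Cahn--Hoffman field for $d$;
\item[(d3)] for each $\eta>0$, $\Div z$ is bounded above by a constant in
$\{d>\eta\}$.
\end{itemize}
\end{itemize}
Let $E^0$ be closed with compact boundary. The superflow $E$ has \emph{initial
datum} $E^0$ if $E(0)\subset E^0$. An open set $A\subset Q$ is a \emph{weak
subflow} with datum $E^0$ if $A^c$ is a weak superflow with datum
$\R^N\setminus\Int E^0$. If $E^0=\overline{\Int E^0}$, a \emph{weak flow} with
datum $E^0$ is a set $E=\overline{\Int E}$ such that $E$ is a weak superflow and
$\Int E$ is a weak subflow, both with datum $E^0$.
\end{definition}

The inequalities in (d) are distributional. They imply that $\Div z$ and
$\partial_td$ are measures in $\{d>0\}$, and (d3) says that $(\Div z)^+$ is in
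$L^\infty$ on each set $\{d\ge\eta\}$, which is the form used in \cite{CMR}. By
(b) and (c), an empty slice is followed only by empty slices. If
$E(t)\ne\emptyset$, then (c) means that $d(\cdot,\tau)\to d(\cdot,t)$ locally
uniformly as $\tau\nearrow t$.

\begin{definition}\label{def:level}
Let $u^0:\R^N\to\R$ be uniformly continuous. A \emph{level set supersolution}
with datum $u^0$ is a lower semicontinuous $u:Q\to\R$ such that
$u(\cdot,0)\ge u^0$ and, for a.e.\ $\lambda$, the set $\{u\le\lambda\}$ is a weak
superflow with datum $\{u^0\le\lambda\}$. We call $u$ a \emph{level set
subsolution} if $-u$ is a supersolution with datum $-u^0$, and a \emph{level set
solution} if it is both.
\end{definition}

\subsection{Minimizing movements}
A \emph{discrete flow} with step $h$ is a set $E\subset Q$ of the form
$E(t)=E^{\lfloor t/h\rfloor}$, where $E^0$ has compact boundary and
\begin{equation}\label{eq:scheme}
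\{R_hd_{E^k}<0\}\subset E^{k+1}\subset\{R_hd_{E^k}\le0\}.
\end{equation}
If $E^k$ is $\emptyset$ or $\R^N$, we require $E^{k+1}=E^k$ instead. By
\eqref{eq:close}, every $E^k$ has compact boundary. We do not ask these sets to
be closed, so that \emph{the complement of a discrete flow is a discrete flow}.

The \emph{minimizing movement} $E_h$ starting from a closed set $E^0$ is the
discrete flow in which the largest set in \eqref{eq:scheme} is always chosen.
This is the definition given in \cite[Section~3.3]{CMR}, following the
formulation in \cite{Chambolle} of the scheme of \cite{ATW,LS}. Since $R_h$
preserves order, $E_h$ increases with $E^0$.

\subsection{Comparison with balls}

\begin{lemma}\label{lm:balls}
Let $E$ be a discrete flow with step $h$, let $d(x,t):=\dist(x,E(t))$ and let
$\eta>2\omega(h)$. Then
\begin{align}
R_hd_{E(t)}(x)&\le d(x,t+h)\wedge\big(d(x,t)+\kappa_\eta h\big)
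&&\text{if }\eta<d(x,t)<\infty,\label{eq:step}\\
d(x,\tau)&\le d(x,t)+\eta+\kappa_\eta(t-\tau+h)
&&\text{if }0\le\tau\le t.\label{eq:speed}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\rho:=d(x,t)\in(\eta,\infty)$ and put $u:=R_hd_{E(t)}$. For
$y\in E(t)$ we have $\rho-|\cdot-x|\le d_{E(t)}\le|\cdot-y|$.
Theorem~\ref{th:rof} gives
\[
\rho-\big[(|\cdot-x|+\kappa_\eta h)\vee\eta\big]\le u\le
(|\cdot-y|+\kappa_\eta h)\vee\eta .
\]
The second inequality yields $u(x)\le\rho+\kappa_\eta h$. Moreover
$u\le d(\cdot,t+h)$, because $u\in\Lip_1$ and $u\le0$ on $E(t+h)$. This proves
\eqref{eq:step}.

By the first inequality, $u>0$ at all points whose distance from $x$ is less
than $\rho-\kappa_\eta h$. Hence $d(x,t+h)\ge\rho-\kappa_\eta h$, and
\[
d(x,t)\vee\eta\le\big(d(x,t+h)\vee\eta\big)+\kappa_\eta h .
\]
This is trivially true also when $d(x,t)\le\eta$ or $d(x,t)=\infty$. Iterating
it gives \eqref{eq:speed}.
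\end{proof}

We set $\sigma(t):=\inf_{\eta>0}(\eta+\kappa_\eta t)$, so that
$\sigma(t)\to\sigma(0)=0$ as $t\searrow0$.

\subsection{Convergence of the scheme}
We allow the initial sets to vary. This will spare us a separate stability
theorem for superflows.

\begin{theorem}\label{th:limit}
Let $E_n$ be discrete flows with steps $h_n\to0$, such that $E_n\Kto E$ and
$E_n^c\Kto G$. Then $E_n(0)\Kto E(0)$ and $E_n^c(0)\Kto G(0)$. If $E(0)$ or
$G(0)$ is bounded, then $E$ and $G$ are weak superflows.

In particular, if the $E_n$ are minimizing movements starting from one closed
set $E^0$ with compact boundary, then $E$ is a weak superflow and $G^c$ is a
weak subflow, both with datum $E^0$.
\end{theorem}

\begin{proof}
The roles of $E$ and $G$ are symmetric, so we consider $E$. Let
$d_n(x,t):=\dist(x,E_n(t))$ and $d(x,t):=\dist(x,E(t))$.

\smallskip\noindent
\textbf{Step 1} (Conditions (a)--(c)). Cluster points of points of $E_n$ lie in
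$E$, so
\begin{equation}\label{eq:liminf}
d(x,t)\le\liminf_nd_n(x_n,t_n)\qquad\text{whenever }(x_n,t_n)\to(x,t).
\end{equation}
Each $(y,t)\in E$ is a limit of points $(y_n,t_n)\in E_n$. We apply
\eqref{eq:speed} between the times $\tau$ and $t_n$, use
$d_n(x,t_n)\le|x-y_n|$, and take the infimum over $y$ and $\eta$. This gives
\begin{equation}\label{eq:limsup}
\limsup_nd_n(x,\tau)\le d(x,t)+\sigma(t-\tau)
\qquad\text{if }0\le\tau<t\text{ or }\tau=t=0 .
\end{equation}
It follows that $d_n(\cdot,0)\to d(\cdot,0)$, and that
\[
d(x,\tau)\le d(x,t)+\sigma(t-\tau)\qquad\text{for }\tau\le t .
\]
This inequality implies (b). With the lower semicontinuity of $d$, it implies
(c). It also shows that all the slices of $E$ are bounded if $E(0)$ is. The same
holds for $G$, and $E\cup G=Q$, so (a) follows when $E(0)$ or $G(0)$ is bounded.

\smallskip\noindent
\textbf{Step 2} (Convergence of the distances). Fix $x\in\mathbb Q^N$. If
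$d_n(x,\tau)\not\to d(x,\tau)$, then by \eqref{eq:liminf} there is a rational
$q$ with $d(x,\tau)<q<\limsup_nd_n(x,\tau)$. By \eqref{eq:limsup}, $\tau$ is a
point of $\{d(x,\cdot)<q\}$ which is isolated from the right. A subset of $\R$
has only countably many such points. As the distance functions are
$1$-Lipschitz, we conclude that $d_n(\cdot,\tau)\to d(\cdot,\tau)$ locally
uniformly for all but countably many $\tau<T^{\rm ext}$. Moreover, by
\eqref{eq:limsup} and \eqref{eq:speed}, on each compact subset of
$\R^N\times[0,T^{\rm ext})$ the $d_n$ are uniformly bounded for large $n$.

\smallskip\noindent
\textbf{Step 3} (Condition (d)). Let $u_n(\cdot,t):=R_{h_n}d_{E_n(t)}$, and let
$z^n$ be a corresponding field in \eqref{eq:rof}, piecewise constant in time.
When $E_n(t)$ is $\emptyset$ or $\R^N$, set both equal to zero. Along a
subsequence, $z^n\to z$ weakly-$*$ on $\Omega\times(0,T^{\rm ext})$. Now $z^n$
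is a Cahn--Hoffman field for $u_n^+$, and $|u_n^+-d_n|\le\omega(h_n)$ wherever
$d_n$ is finite. So (d2) follows from Step~2 and Lemma~\ref{lm:basic}(iii).

Let $\vphi\ge0$ be smooth with compact support in
$\{d>\eta,\ 0<t<T^{\rm ext}\}$, where $\eta>0$. For large $n$ we have
$\eta<d_n<\infty$ on this support, by \eqref{eq:liminf} and Step~2. There
$h_n\Div z^n=u_n-d_n$, and \eqref{eq:step} gives
\[
\langle\Div z^n,\vphi\rangle\le
\iint d_n(x,t)\,\frac{\vphi(x,t-h_n)-\vphi(x,t)}{h_n}\,dx\,dt,
\qquad
\langle\Div z^n,\vphi\rangle\le\kappa_\eta\iint\vphi\,dx\,dt .
\]
By dominated convergence, $\Div z\le\partial_td$ and $\Div z\le\kappa_\eta$ in
$\{d>\eta\}$. This proves (d1) and (d3).
\end{proof}

\subsection{Comparison principle and well-posedness}

\begin{theorem}\label{th:comparison}
Let $E$ and $G$ be weak superflows with $\dist(E(0),G(0))\ge\Delta>0$. Then
$\dist(E(t),G(t))\ge\Delta$ for all $t\ge0$.

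In particular, if $E$ is a weak superflow with datum $E^0$, $F$ is a weak subflow
with datum $F^0$, and $\dist(E^0,\R^N\setminus F^0)\ge\Delta$, then
$\dist(E(t),\R^N\setminus F(t))\ge\Delta$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Denote by $d,z$ and by $e,\zeta$ the distance function and the field of $E$ and
of $G$. Let $m(t):=\dist(E(t),G(t))$, so that $d+e\ge m$. Two disjoint sets
cannot both have bounded complement, so by (a) we may assume that the slices of
$E$ are bounded. By (d3) there is $C>0$ such that $\Div z\le C$ in
$\{d>\Delta/7\}$ and $\Div\zeta\le C$ in $\{e>\Delta/7\}$.

\smallskip\noindent
\textbf{Step 1} (Choice of a time and of a test function). Suppose that
$t_0:=\inf\{t:m(t)<\Delta\}$ is finite. By (c), or by assumption if $t_0=0$, we
have $m(t_0)\ge\Delta$. Set $a(t):=\Delta/3+C(t-t_0)$. Using (b), choose
$t_1>t_0$ with $m(t_1)<\Delta$, so close to $t_0$ that on $[t_0,t_1]$
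\[
m\ge5\Delta/6,\qquad a<\Delta/2,\qquad E(t)\subset(E(t_0))_\Delta .
\]
The slices of $E$ and $G$ are nonempty up to time $t_1$, since $m(t_1)$ is
finite. For $t\in[t_0,t_1]$ define
\[
v:=\Delta-(d\vee a)-(e\vee a),\qquad
I(t):=\frac12\int_{\R^N}\big(v(x,t)^+\big)^2\,dx .
\]
The function $v^+$ is bounded and upper semicontinuous, and vanishes outside a
fixed ball. By Fatou's lemma, $I$ is upper semicontinuous. We have $I(t_0)=0$,
because $m(t_0)\ge\Delta$. We also have $I(t_1)>0$, because $v(\cdot,t_1)>0$ at
the midpoint of a segment shorter than $\Delta$ joining $E(t_1)$ to $G(t_1)$.
So, for a small $\delta>0$, the function $I(\tau)-\delta\tau$ attains its maximum
over $[t_0,t_1]$ at some $t>t_0$. We fix this $t$ and set
$\vphi:=v(\cdot,t)^+\in\Lip_c$. By convexity of $p\mapsto\frac12(p^+)^2$,
\begin{equation}\label{eq:max}
\int_{\R^N}\big(v(\cdot,\tau)-v(\cdot,t)\big)\vphi\,dx
\le I(\tau)-I(t)\le-\delta(t-\tau)\qquad\text{for }t_0\le\tau<t .
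\end{equation}
At time $t$ and on the support of $\vphi$, both $d$ and $e$ are at most
$\Delta-a\le2\Delta/3$. Their sum is at least $5\Delta/6$, so both are at least
$\Delta/6$. By (c), there are an open neighbourhood $V$ of this support and
$\e\in(0,t-t_0)$ such that $d,e>\Delta/7$ in $V\times(t-\e,t]$.

\smallskip\noindent
\textbf{Step 2} (Averaging in time). For $\tau\in(t-\e,t)$, let the fields
$z^\tau$ and $\zeta^\tau$ be the averages of $z$ and $\zeta$ over the time
interval $(\tau,t)$. If $0\le\psi\in C_c^\infty(V)$, then by (d1) the function
\[
\tau\longmapsto\int_{\R^N}d(x,\tau)\psi(x)\,dx
+(t-\tau)\langle\Div z^\tau,\psi\rangle
\]
has nonnegative distributional derivative. By (c) it is left continuous, hence
nondecreasing, and it tends to $\int d(x,t)\psi(x)\,dx$ as $\tau\nearrow t$.
Recalling also the choice of $C$, we obtain in $V$
\[
(t-\tau)\Div z^\tau\le d(\cdot,t)-d(\cdot,\tau),\qquad
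(t-\tau)\Div z^\tau\le a(t)-a(\tau).
\]
So $(t-\tau)\Div z^\tau$ is a measure in $V$, and it is bounded above by the
minimum of the two right-hand sides. Since
$(p-p')\wedge(q-q')\le p\vee q-p'\vee q'$ for real numbers,
\[
(t-\tau)\Div z^\tau\le(d\vee a)(\cdot,t)-(d\vee a)(\cdot,\tau)
\qquad\text{in }V .
\]
We add the same inequality for $\zeta^\tau$ and $e$, test with $\vphi$, and use
\eqref{eq:max}. The result is
\begin{equation}\label{eq:negative}
\langle\Div z^\tau+\Div\zeta^\tau,\vphi\rangle\le-\delta .
\end{equation}

\smallskip\noindent
\textbf{Step 3} (Conclusion). Along a sequence $\tau\nearrow t$, the fields
$z^\tau$ and $\zeta^\tau$ have weak-$*$ limits $\bar z$ and $\bar\zeta$. By (d2)
and (c), for a.e.\ $w$,
\[
0\le\osc_wd(\cdot,t)-z^\tau_w[d(\cdot,t)]
\le2\sup_{\tau<t'<t}\osc_w\big(d(\cdot,t)-d(\cdot,t')\big)\longrightarrow0 .
\]
By Lemma~\ref{lm:basic}(iii), $\bar z$ is a Cahn--Hoffman field for
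$d(\cdot,t)$. By Lemma~\ref{lm:basic}(i), its opposite is one for
$\Delta-(d\vee a)(\cdot,t)$. In the same way, $\bar\zeta$ is one for
$(e\vee a)(\cdot,t)$. The positive part of the difference of the last two
functions is $\vphi$. So Lemma~\ref{lm:basic}(ii) gives
$\langle\Div\bar z+\Div\bar\zeta,\vphi\rangle\ge0$, which contradicts
\eqref{eq:negative}.
\end{proof}

\begin{corollary}\label{co:comparison}
Let $u^0$ be uniformly continuous.
\begin{itemize}
\item[(i)] If $\lambda<\lambda'$, two weak superflows whose initial slices lie
in $\{u^0\le\lambda\}$ and in $\{u^0\ge\lambda'\}$ are disjoint.
\item[(ii)] If $u$ is a level set subsolution with datum $u^0$ and $v$ is a
level set supersolution with datum $v^0\ge u^0$, then $u\le v$.
\end{itemize}
\end{corollary}

\begin{proof}
The two sets in (i) are at positive distance, so Theorem~\ref{th:comparison}
applies. If $v(p)<u(p)$ at some $p\in Q$, choose $v(p)<\lambda<\lambda'<u(p)$
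such that $\{v\le\lambda\}$ and $\{u\ge\lambda'\}$ are superflows. Both contain
$p$, contrary to (i).
\end{proof}

We come to the main theorem. Given $u^0$, let $E_{\lambda,h}$ be the minimizing
movement starting from $E^{0,\lambda}:=\{u^0\le\lambda\}$, and let
\[
U_h(x,t):=\inf\{\lambda\in\R:\ x\in E_{\lambda,h}(t)\}.
\]
Since $E_{\lambda,h}$ increases with $\lambda$,
\begin{equation}\label{eq:sandwich}
\{U_h<\lambda\}\subset E_{\lambda,h}\subset\{U_h\le\lambda\}.
\end{equation}

\begin{theorem}\label{th:main}
Let $u^0:\R^N\to\R$ be uniformly continuous, and assume that every
$E^{0,\lambda}$ has compact boundary.
\begin{itemize}
\item[(i)] There is exactly one level set solution $u$ with datum $u^0$.
\item[(ii)] $U_h\to u$ locally uniformly in $Q$ as $h\to0$.
\item[(iii)] Outside a countable set of levels $\lambda$ there is no fattening:
\begin{equation}\label{eq:nofat}
\overline{\{u<\lambda\}}=\{u\le\lambda\},\qquad
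\{u<\lambda\}=\Int\{u\le\lambda\}.
\end{equation}
Whenever the first identity holds, $\{u\le\lambda\}$ is the unique weak flow
with datum $E^{0,\lambda}$, and $E_{\lambda,h}\Kto\{u\le\lambda\}$ as $h\to0$.
Whenever the second holds, $(\Int E_{\lambda,h})^c\Kto\{u\ge\lambda\}$.
\item[(iv)] For every $\lambda$, the set $\{u\le\lambda\}$ is the maximal weak
superflow with datum $E^{0,\lambda}$, and $\{u<\lambda\}$ is contained in every
weak subflow with this datum. The set $\{u<\lambda\}$ is itself such a subflow,
hence the minimal one, if and only if it meets the initial condition, that is,
$\{u^0<\lambda\}=\Int E^{0,\lambda}$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1} (Convergence of $U_h$). For $p\in Q$ let
\[
\underline u(p):=\liminf_{h\to0,\ q\to p}U_h(q),\qquad
\overline u(p):=\limsup_{h\to0,\ q\to p}U_h(q).
\]
Let $p=(x,t)$ and $\rho>\sigma(t)$. By \eqref{eq:speed}, $p$ has a neighbourhood
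which is avoided by every discrete flow with small step whose initial slice
avoids $\overline B_\rho(x)$. Applying this to the sets $E_{\lambda,h}$ and to
their complements, we get
\begin{equation}\label{eq:range}
\min_{\overline B_\rho(x)}u^0\le\underline u(p)\le\overline u(p)
\le\max_{\overline B_\rho(x)}u^0 .
\end{equation}
So $\underline u$ and $\overline u$ are finite, and they equal $u^0$ at $t=0$.

Suppose that $\underline u(p)<\lambda<\lambda'<\overline u(p)$. By
\eqref{eq:sandwich}, $p$ belongs to a Kuratowski limit of $E_{\lambda,h}$ along
some sequence $h\to0$, and to a limit of $E_{\lambda',h}^c$ along another. By
Theorem~\ref{th:limit}, applied to further subsequences, these limits are
superflows with initial slices in $\{u^0\le\lambda\}$ and $\{u^0\ge\lambda'\}$.
This contradicts Corollary~\ref{co:comparison}(i). Hence
$u:=\underline u=\overline u$ is continuous, and $U_h\to u$ locally uniformly.

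\smallskip\noindent
\textbf{Step 2} (The level sets of $u$). Choose $h_n\to0$ such that
$|U_{h_n}-u|<1/n$ in $B_n\times[0,n]$. Fix any $\lambda$ and let
$E_n^\pm:=E_{\lambda\pm1/n,\,h_n}$. By \eqref{eq:sandwich}, within
$B_n\times[0,n]$ we have
\[
\{u\le\lambda\}\subset E_n^+\subset\{u<\lambda+2/n\},\qquad
\{u\le\lambda-2/n\}\subset E_n^-\subset\{u<\lambda\}.
\]
So the pairs $\big(E_n^+,(E_n^+)^c\big)$ and $\big(E_n^-,(E_n^-)^c\big)$
converge, respectively, to
\[
\big(\{u\le\lambda\},\ \overline{\{u>\lambda\}}\big)\qquad\text{and}\qquad
\big(\overline{\{u<\lambda\}},\ \{u\ge\lambda\}\big).
\]
Their initial slices converge to the same four sets with $u^0$ in place of $u$.
By Theorem~\ref{th:limit}, these are the initial slices of the limits.
By the same theorem, $\{u\le\lambda\}$ and $\overline{\{u>\lambda\}}$ are
superflows for every $\lambda$, and $\{u\ge\lambda\}$ is a superflow whenever
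$\{u^0\ge\lambda\}$ has compact boundary. The last condition holds in particular
if
\begin{equation}\label{eq:initial}
\{u^0<\lambda\}=\Int E^{0,\lambda}.
\end{equation}

\smallskip\noindent
\textbf{Step 3} (Proof of (i) and (ii)). Identities \eqref{eq:nofat} and
\eqref{eq:initial} can fail only if $\lambda$ is a local extreme value of $u$ or
of $u^0$. Such a value is the maximum or the minimum of the function over an
element of a fixed countable base of open sets, so there are only countably
many. By Step~2, $u$ is therefore a level set solution. It is unique by
Corollary~\ref{co:comparison}(ii).

\smallskip\noindent
\textbf{Step 4} (Proof of (iv)). By Corollary~\ref{co:comparison}(i), a superflow
with datum $E^{0,\lambda}$ avoids $\overline{\{u>\lambda'\}}$ for all
$\lambda'>\lambda$. So it lies in $\{u\le\lambda\}$. If $A$ is a subflow with
this datum, then $A^c(0)\subset\{u^0\ge\lambda\}$, and $A^c$ avoids
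$\{u\le\lambda'\}$ for all $\lambda'<\lambda$. So $A\supset\{u<\lambda\}$.
Finally, if $\{u<\lambda\}$ is a subflow with datum $E^{0,\lambda}$, then
\eqref{eq:initial} holds by definition. The converse follows from Step~2.

\smallskip\noindent
\textbf{Step 5} (Proof of (iii)). Countability was shown in Step~3. By (ii) and
\eqref{eq:sandwich}, every subsequential limit of $E_{\lambda,h}$ is a closed
set between $\{u<\lambda\}$ and $\{u\le\lambda\}$. Likewise, every
subsequential limit of $(\Int E_{\lambda,h})^c=\overline{E_{\lambda,h}^c}$ is a
closed set between $\{u>\lambda\}$ and $\{u\ge\lambda\}$. The respective
identity in \eqref{eq:nofat} leaves only one possible limit, which proves both
convergence statements.

Assume the first identity and let $E:=\{u\le\lambda\}$. Taking initial slices,
we get $E^{0,\lambda}=\overline{\{u^0<\lambda\}}$ from Step~2. Thus $E$ and
$E^{0,\lambda}$ are the closures of their interiors. By Step~2, the set
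$(\Int E)^c=\overline{\{u>\lambda\}}$ is a superflow with initial slice
$\overline{\{u^0>\lambda\}}=\R^N\setminus\Int E^{0,\lambda}$. Hence $E$ is a
weak flow with datum $E^{0,\lambda}$. By (iv), any weak flow with this datum is
a closed set between $\{u<\lambda\}$ and $E$, so it equals $E$.
\end{proof}

\begin{remark}[Exceptional levels]\label{rm:levels}
In the crystalline theory, absence of fattening means both identities in
\eqref{eq:nofat}; see \cite[Section~2]{CDGM}. The statement in
\cite[Theorem~3.23]{CMR} displays only the first, and asserts under it the
convergence of $(\Int E_{\lambda,h})^c$ as well. It also calls $\{u<\lambda\}$
the minimal subflow without assuming \eqref{eq:initial}. These are the only
differences from Theorem~\ref{th:main}, and neither assertion is true in that
generality.

Indeed, let $u^0(x)=-|x|$ and $\lambda=0$. Then $u\le0$ by \eqref{eq:range}. By
Step~2, $G:=\{u\ge0\}$ is a superflow with $G(0)=\{0\}$. By
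Theorem~\ref{th:comparison} it is disjoint from its nontrivial spatial
translates, so its interior is empty and the first identity in \eqref{eq:nofat}
holds. However, $E_{0,h}=Q$, so $(\Int E_{0,h})^c=\emptyset$ does not converge to
$G$. Also, $\{u<0\}$ does not contain $(0,0)$, so it is not a subflow with datum
$E^{0,0}=\R^N$.
\end{remark}

\section{The fractional mean curvature flow}\label{sec:frac}

We now pass to case (F), in which $\Div$ is the operator $\mathrm{div}_s$ of
\cite[Section~4]{CMR}.

\subsection{The fractional ROF equation}

\begin{lemma}\label{lm:fieldsf}
Lemma~\ref{lm:fields} holds in case \textup{(F)}.
\end{lemma}

\begin{proof}
If a field $z$ is antisymmetric and vanishes for $|x-y|\le\e$, where $\e>0$,
then by Fubini's theorem
\begin{equation}\label{eq:divf}
\Div z(x)=c_s\int_{\{|y|>\e\}}z(x+y,x)\,\frac{dy}{|y|^{N+s}} .
\end{equation}

(A) The field $\zeta(x,y):=\sign(|x|-|y|)$ is a Cahn--Hoffman field for $|x|$.
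We apply \eqref{eq:divf} to $\zeta^\e:=\zeta\chi_{\{|x-y|>\e\}}$ at a point
$x\ne0$. Here $\zeta(x+y,x)=\sign(2x\cdot y+|y|^2)$. Subtracting the odd function
$\sign(x\cdot y)$ does not change the integral, and leaves a.e.\ twice the
characteristic function of $\{y:-|y|^2<2x\cdot y<0\}$. This set fills a fraction
at most $C(N)\big(1\wedge\frac\rho{|x|}\big)$ of the sphere $\{|y|=\rho\}$.
Therefore
\[
\Div\zeta^\e(x)\le C\int_0^\infty\Big(1\wedge\frac\rho{|x|}\Big)
\frac{d\rho}{\rho^{1+s}}=C'|x|^{-s},
\]
with constants depending only on $N$ and $s$. Now let $\e\to0$.

(B) Take $Z^n(u)(x,y):=\tanh\big(n(u(x)-u(y))\big)\chi_{\{|x-y|>1/n\}}$. Then
(B1) follows from $0\le|p|-p\tanh(np)\le1/n$. By \eqref{eq:divf}, the divergence
has the form stated in (B2), with
\[
H_n(\xi):=c_s\int_{\{|y|>1/n\}}\tanh\big(n\xi(y)\big)\,\frac{dy}{|y|^{N+s}} .
\]
The required bounds hold because $\tanh$ is bounded, increasing and Lipschitz,
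and the kernel is integrable on $\{|y|>1/n\}$.
\end{proof}

\subsection{The fractional weak flow}
In case (F), Definitions~\ref{def:flow} and~\ref{def:level} and the sets $E_h$
are the weak flows, the level set solutions and the minimizing movements of
\cite[Section~4.2]{CMR}.

\begin{theorem}
Theorems~\ref{th:limit}, \ref{th:comparison} and~\ref{th:main} and
Corollary~\ref{co:comparison} hold for the fractional mean curvature flow.
\end{theorem}

\begin{proof}
From Theorem~\ref{th:rof} on, Section~\ref{sec:mink} uses only
Section~\ref{sec:prelim}, which covers both cases, and the statement of
Lemma~\ref{lm:fields}, which holds by Lemma~\ref{lm:fieldsf}.
\end{proof}

\end{document}
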